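\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\dist}{{\rm dist}}
\newcommand{\ddbar}{{\partial\overline\partial}}
\newcommand{\C}{\mathbb{C}}

\title{Pfaff systems, currents and averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a compact complex manifold carrying a Pfaff system of dimension 1, integrable or not. Sibony proved by duality that the system directs a positive $\ddbar$-closed current of mass $1$. We obtain such a current directly, as a limit of explicit finite sums of Dirac currents. The proof consists of Taylor's formula and a telescoping sum. We also treat currents supported on a compact set with pluripolar singularities.
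\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary: 32U40; Secondary: 37F75, 58A17.

\section{Introduction}

In the ergodic theory of foliations by Riemann surfaces, directed positive $\ddbar$-closed currents take the place of invariant measures. Their existence is due to Garnett \cite{Garnett} and, in the presence of singularities, to Berndtsson and Sibony \cite{BS}. See \cite{Nguyen} for a survey. Sibony discovered that leaves are not needed \cite[Theorem 1.1]{Sibony}.

\begin{theorem}\label{T:main} {\rm (Sibony)}
On a compact Hermitian manifold $(M,\omega)$ of complex dimension $k$, consider $k-1$ continuous $(1,0)$-forms $\alpha_1,\ldots,\alpha_{k-1}$. Then $M$ carries a positive current $T$ of bidimension $(1,1)$ satisfying
$$
\langle T,\omega\rangle=1,\qquad i\ddbar T=0,\qquad T\wedge\alpha_j=0\quad (1\leq j\leq k-1).
$$
\end{theorem}

The argument of \cite{Sibony}, like that of \cite{BS}, follows Sullivan's duality method \cite{Sullivan}. One supposes that $T$ does not exist. The Hahn-Banach theorem then separates the compact set of directed positive currents of mass $1$ from the $\ddbar$-closed currents. By reflexivity, the separating functional can be taken of the form $i\ddbar u$, and the maximum principle for $u$ gives a contradiction. Later existence results, such as those of \cite{BM}, use the same scheme. Direct constructions are known for laminations, but they use the leaves, through diffusion \cite{Garnett} or uniformization \cite{FS}.

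In Section 2 we prove Theorem \ref{T:main} by writing down approximate solutions. We split a point mass into three equal parts, placed at the vertices of a small equilateral triangle tangent to the system. We repeat this and average over time. Of the tools listed above, we keep only the weak compactness of positive currents of mass $1$. There is no separation theorem, reflexivity or maximum principle, and we get an error bound which is independent of the Pfaff system.

The ingredients are classical. Time averages are how Krylov and Bogolyubov \cite{KB} construct invariant measures. Replacing a second order operator by a Markov chain with small steps is standard in stochastic control \cite{KD}. Walks along complex lines are the analytic martingales of Edgar \cite{Edgar}, which Bu and Schachermayer \cite{BuS} applied to Jensen measures. We have not seen them used to prove Theorem \ref{T:main}.

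Sibony derives Theorem \ref{T:main} from a statement about compact sets with a pluripolar exceptional set \cite[Theorem 2.1]{Sibony}. In Section 3 we obtain that statement by averaging as well, under a non-degeneracy condition which its original proof uses implicitly and which cannot be dropped. That section is not needed for Theorem \ref{T:main}, and there we do not claim to be shorter than \cite{Sibony}.

\section{Averages along a Pfaff system}

A $(1,0)$-vector $\xi=(\xi^1,\ldots,\xi^k)$ at a point $x$ defines the Dirac current $[\xi]$, given by
$$
\Big\langle [\xi],\ i\sum\theta_{pq}\,dz_p\wedge d\bar z_q\Big\rangle:=\sum\theta_{pq}(x)\,\xi^p\,\overline{\xi^q}.
$$
It is positive, of bidimension $(1,1)$ and of mass $|\xi|^2$. If a $(1,0)$-form $\alpha$ vanishes on $\xi$, then $[\xi]\wedge\alpha=0$. For a smooth real function $u$ and a holomorphic disc $\varphi$ with $\varphi(0)=x$ and $\varphi'(0)=\xi$, Taylor's formula reads
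\begin{equation}\label{e:Taylor}
u(\varphi(t))-u(x)={\rm Re}(At+Bt^2)+|t|^2\langle[\xi],i\ddbar u\rangle+O(|t|^3),
\end{equation}
for some $A,B\in\C$.

Cover the compact manifold $M$ by finitely many compact sets, each inside a holomorphic chart, and assign to every $x$ one of these sets containing it. For a unit vector $\xi$ at $x$, we compute $x+t\xi$ in the corresponding chart. There is $t_0>0$ such that, for $|t|\leq t_0$, these points stay in a fixed compact subset of the chart. So for $\varphi(t)=x+t\xi$ the remainder in \eqref{e:Taylor} is uniform in $x$ and $\xi$.

\begin{theorem}\label{T:average}
Choose a unit $(1,0)$-vector $\xi_x$ at each $x\in M$, in an arbitrary way. Given an integer $n\geq 1/t_0$, let $\nu_0$ be a Dirac mass, and obtain $\nu_{l+1}$ from $\nu_l$ by replacing each $\delta_x$ with $\frac13\sum_{\zeta^3=1}\delta_{x+\zeta\xi_x/n}$. Set
$$
T_n:=\frac1{n^3}\sum_{l=0}^{n^3-1}\int[\xi_x]\,d\nu_l(x).
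$$
Then $\langle T_n,i\ddbar u\rangle=O(1/n)$ for every smooth real function $u$.
\end{theorem}

The $\nu_l$ are probability measures with finite support, so no question of measurability arises.

\begin{proof}
Average \eqref{e:Taylor} over the three values $t=\zeta/n$. Since $\sum\zeta=\sum\zeta^2=0$, the terms in $A$ and $B$ disappear. Integrating against $\nu_l$, we find
$$
\int\langle[\xi_x],i\ddbar u\rangle\,d\nu_l(x)=n^2\big(\nu_{l+1}(u)-\nu_l(u)\big)+O(1/n),
$$
uniformly in $l$. The sum over $l$ telescopes, and $u$ is bounded, so
\[
\langle T_n,i\ddbar u\rangle=\frac{\nu_{n^3}(u)-\nu_0(u)}{n}+O(1/n)=O(1/n).\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem \ref{T:main}.}
At each $x$, the $k-1$ linear forms $\alpha_j(x)$ vanish on some unit vector $\xi_x$. With this choice the currents $T_n$ are positive, of mass $1$, and $T_n\wedge\alpha_j=0$. Their coefficients are measures of bounded mass, so a subsequence converges, on all continuous test forms, to a positive current $T$ of mass $1$. The $\alpha_j$ being continuous, we have $T\wedge\alpha_j=0$. Theorem \ref{T:average} gives $i\ddbar T=0$.
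\hfill$\square$

\begin{remarks}\rm
1. The proof gives $|\langle T_n,i\ddbar u\rangle|\leq c\,\|u\|_{\mathcal C^3}/n$, where $c$ depends only on $(M,\omega)$ and on the chosen covering by charts.

2. The kernel of the $\alpha_j$ can be replaced by any closed family $\Gamma$ of cones of $(1,0)$-vectors with non-zero fibers. Take $\xi_x\in\Gamma$ and lift $n^{-3}\sum_{l<n^3}\nu_l$ by $x\mapsto\xi_x$. This gives probability measures on the compact set of unit vectors of $\Gamma$. For any limit value $\lambda$, the current $\int[\xi]\,d\lambda(\xi)$ is $\ddbar$-closed. This covers the semicontinuous systems of \cite[Remark 2.2]{Sibony}, whose kernels are closed.
\end{remarks}

\section{Compact sets with pluripolar singularities}

Here $M$ need not be compact. We write $D$ for the unit disc, $\|T\|:=\langle T,\omega\rangle$ for the mass, and psh for plurisubharmonic. The discs we are given may be arbitrarily small, so the length of a step has to depend on the point. At an exceptional point we jump instead to a nearby point, and a bounded weight pays for these jumps.

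\begin{theorem}\label{T:compact}
Let $X$ be a non-empty compact subset of a Hermitian manifold $(M,\omega)$, let $E\subset X$ be any subset, and let $\alpha_1,\ldots,\alpha_m$ be continuous $(1,0)$-forms on $M$. We make two assumptions.

i) For $a\in X\setminus E$, there is a holomorphic disc $\varphi_a:D\to X$ with $\varphi_a(0)=a$, such that $\varphi_a'(0)$ is a non-zero vector on which all the $\alpha_j$ vanish.

ii) For $a\in E$, there is a psh function $v_a$ in a neighborhood $U_a$ of $a$, equal to $-\infty$ on $E\cap U_a$, and finite at points of $X$ arbitrarily close to $a$.

Then $X$ supports a positive $\ddbar$-closed current $T$ of bidimension $(1,1)$ and of mass $1$, with $T\wedge\alpha_j=0$ for all $j$.
\end{theorem}

\begin{proof}
For a distribution $\sigma$, let $\|\sigma\|_*$ be the supremum of $|\sigma(u)|$ over real test functions $u$ whose covariant derivatives of orders $0$ to $3$ are bounded by $1$. Note that $\|\delta_x-\delta_y\|_*\leq\dist(x,y)$. Given $\epsilon>0$, we construct a finite sum $R$ of Dirac currents at points of $X$, with $R\wedge\alpha_j=0$ and
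\begin{equation}\label{e:goal}
\|i\ddbar R\|_*<2\epsilon\|R\|.
\end{equation}
In particular $R\neq0$, and we can take for $T$ any limit value of $R/\|R\|$ as $\epsilon\to0$.

\smallskip
{\it The weight.} Let $b\in E$. Shrinking $U_b$ and subtracting a constant, we can assume $v_b\leq0$. Choose an integer $n=n(b)\geq1$ and a smooth function $\chi_b$ with compact support in $U_b$, such that
$$
0\leq\chi_b\leq\chi_b(b)=1/n,\qquad i\ddbar\chi_b\geq-\omega.
$$
By ii), there is $y_b\in X\cap U_b$ with $\dist(b,y_b)<\epsilon/(4n)$, $\chi_b(y_b)>1/(2n)$ and $v_b(y_b)>-\infty$. After multiplying $v_b$ by a small positive constant, the function $w_b:=\max(0,\chi_b+v_b)$ satisfies $w_b(y_b)>1/(2n)$. Extended by zero, it is upper semicontinuous on $M$, at most $1/n$, and zero on $E$.

For each $n$, select a finite $\epsilon/(4n)$-dense subset of $\{b\in E:\ n(b)=n\}$. Let $w$ be the supremum of $0$ and of the selected $w_b$. For any $c>0$, only finitely many of these functions exceed $c$ somewhere. Hence the supremum is attained at each point, and $w$ is bounded and upper semicontinuous. It vanishes on $E$. Moreover,
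\begin{equation}\label{e:jump}
\text{for each } a\in E \text{ there is } y\in X \text{ with } \dist(a,y)<\epsilon\, w(y).
\end{equation}
Indeed, take $y=y_b$, where $b$ is a selected point with $n(b)=n(a)$ and $\dist(a,b)\leq\epsilon/(4n(a))$.

\smallskip
{\it One step.} We attach to each $a\in X$ a probability measure $\mu_a$ on $X$ and a Dirac current $S_a$ at $a$, with $S_a\wedge\alpha_j=0$, such that
\begin{equation}\label{e:step}
\|i\ddbar S_a-\mu_a+\delta_x\|_*<\epsilon\big(2\|S_a\|+\mu_a(w)-w(x)\big)
\end{equation}
for all $x$ near $a$. The left side is continuous in $x$ and the right side is lower semicontinuous, so it suffices to check this at $x=a$.

If $a\in E$, take $S_a:=0$ and $\mu_a:=\delta_y$, with $y$ given by \eqref{e:jump}.

If $a\notin E$, take $S_a:=[r\varphi_a'(0)]$, and let $\mu_a$ be the image under $\varphi_a$ of the normalized length on $\{|t|=r\}$. By \eqref{e:Taylor}, the left side of \eqref{e:step} at $x=a$ is $O(r^3)$. We also have
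$$
\mu_a(w)-w(a)\geq-\|S_a\|+O(r^3).
$$
This is clear if $w(a)=0$. Otherwise, for some selected $b$ we have $w\geq\chi_b+v_b$ near $a$, with equality at $a$. We then apply \eqref{e:Taylor} to $\chi_b$ and the submean inequality to $v_b\circ\varphi_a$. Since $\|S_a\|=r^2|\varphi_a'(0)|^2$, inequality \eqref{e:step} holds for $r=r(a)$ small enough.

\smallskip
{\it The average.} By compactness, there are a finite set $F\subset X$ and a Borel partition $(V_a)_{a\in F}$ of $X$, such that \eqref{e:step} holds for $x\in V_a$. The matrix $P:=(\mu_a(V_b))_{a,b\in F}$ is stochastic. Let $q$ be a probability vector, and let $p$ be a limit value of $N^{-1}\sum_{l<N}qP^l$. By telescoping, $pP=p$. This means that the probability measure $\nu:=\sum p_a\mu_a$ satisfies $\nu(V_a)=p_a$.

Put $R:=\sum p_aS_a$. Then
\begin{align*}
\sum_{a\in F}\int_{V_a}(i\ddbar S_a-\mu_a+\delta_x)\,d\nu(x)&=i\ddbar R,\\
\sum_{a\in F}\int_{V_a}\big(2\|S_a\|+\mu_a(w)-w(x)\big)\,d\nu(x)&=2\|R\|.
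\end{align*}
So \eqref{e:goal} follows by integrating the strict inequality \eqref{e:step} against $\nu$.
\end{proof}

\begin{examples}\rm
1. Condition ii) holds when $X=M$ and $E$ is locally pluripolar. It also holds when $X\setminus E$ is dense in $X$ and $E$ is the trace on $X$ of a locally complete pluripolar set, for instance of an analytic set.

2. In \cite[Theorem 2.1]{Sibony}, the stated assumption in place of ii) is that $E$ is locally pluripolar in $M$ and that $X\setminus E$ is dense in $X$. Taken literally, this is not enough. In $\C^2$ with $\omega=i\ddbar|z|^2$, let
$$
X:=\overline D\times\{0\},\qquad E:=\partial D\times\{0\},\qquad \alpha_1:=dz_2.
$$
Then $E$ is pluripolar, $X\setminus E$ is dense in $X$, and i) holds. But a positive $\ddbar$-closed current $T$ supported on $X$ has mass $\langle T,i\ddbar|z|^2\rangle=0$. The proof in \cite{Sibony} uses ii) when it moves a maximum point off $E$. A non-degeneracy condition of this kind is explicit in \cite[Section 2]{FS}.
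\end{examples}

\end{document}
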